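\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}

\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\Bigl\lvert#1\Bigr\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Wasserstein bound for $m$-dependent random variables]
{A short proof of a Wasserstein bound in the central limit theorem for
$m$-dependent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Central limit theorem; Lindeberg condition; $m$-dependent random
variables; Stein's method; Wasserstein distance}

\subjclass[2020]{60F05}

\begin{abstract}
Let $S_n$ be the sum of $m_n$-dependent, centered, square integrable random
variables $X_{n,1},\ldots,X_{n,N_n}$, with $\sigma_n^2=E(S_n^2)>0$, and let $Z$
be standard normal. Janson, Pratelli and Rigo bounded the Wasserstein distance
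$d_W(S_n/\sigma_n,Z)$ by $30\,\{c^{1/3}+12\,U_n(c/2)^{1/2}\}$ for every $c>0$,
where
$$U_n(c)=\frac{m_n}{\sigma_n^2}\,\sum_{i=1}^{N_n}
E\Bigl[X_{n,i}^2\,1\bigl\{\abs{X_{n,i}}>c\,\sigma_n/m_n\bigr\}\Bigr].$$
We give a short proof which uses no martingales, and whose only external input
is the classical bound on the solution of Stein's equation. It yields the
stronger inequality
$$d_W\Bigl(\frac{S_n}{\sigma_n},\,Z\Bigr)\le 1000\,c+3\,U_n(c)^{1/2},$$
in which the power of $c$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The central limit theorem for $m$-dependent random variables goes back to
Hoeffding and Robbins \cite{HR}, Diananda \cite{DIAN} and Orey \cite{OREY}.
Berk \cite{BERK} and Romano and Wolf \cite{RW}, among others, allowed $m$ to
grow with the number of summands. Utev \cite{UT} showed that a Lindeberg
condition is enough by itself, and Janson, Pratelli and Rigo \cite{JPR} made
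this quantitative. The purpose of this note is to give a simpler proof of their
estimate.

\medskip

For $n\ge 1$, fix integers $1\le m_n\le N_n$ and real random variables
$X_{n,1},\ldots,X_{n,N_n}$ with sum $S_n$. The standing assumptions are that,
for all $n$ and $i$,
\begin{gather}
(X_{n,1},\ldots,X_{n,N_n})\text{ is }m_n\text{-dependent},\label{c1}\\
E(X_{n,i})=0,\quad E(X_{n,i}^2)<\infty,\quad\sigma_n^2:=E(S_n^2)>0.\label{c2}
\end{gather}
Write $Z$ for a standard normal random variable, $d_W$ for Wasserstein
distance, and
$$U_n(c)=\frac{m_n}{\sigma_n^2}\,\sum_{i=1}^{N_n}
E\Bigl[X_{n,i}^2\,1\bigl\{\abs{X_{n,i}}>c\,\sigma_n/m_n\bigr\}\Bigr].$$

\begin{thm}[Janson, Pratelli and Rigo {\cite[Theorem 4]{JPR}}]\label{jpr}
If \eqref{c1}--\eqref{c2} hold, then
$$d_W\Bigl(\frac{S_n}{\sigma_n},\,Z\Bigr)\le
30\,\bigl\{c^{1/3}+12\,U_n(c/2)^{1/2}\bigr\}
\qquad\text{for all }n\ge 1\text{ and }c>0.$$
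\end{thm}

We obtain Theorem \ref{jpr}, with its constants, from the inequality
\begin{gather}\label{lin}
d_W\Bigl(\frac{S_n}{\sigma_n},\,Z\Bigr)\le 1000\,c+3\,U_n(c)^{1/2}.
\end{gather}
This also confirms the conjecture in \cite[Section 4]{JPR} that the rate in
Theorem \ref{jpr} can be improved.

\medskip

The difficulty is that $\sum_iE(X_{n,i}^2)$ may be far larger than
$\sigma_n^2$, so that the usual estimates for locally dependent summands need
not be small. The proof in \cite{JPR}, the only one known to us, writes the
truncated sum as a martingale, estimates its conditional variance in $L_2$,
stops it and completes it by a Gaussian term, and then applies a quantitative
martingale limit theorem of R\"ollin \cite{ROLLIN}. None of these steps is needed
here. We cut the truncated sum into blocks whose standard deviation is
comparable to the truncation level. One first passage inequality bounds the
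third moment of a block, and then each block contributes a bounded error to
Stein's identity.

\medskip

These ideas have antecedents. The closest are in the work of Hafouta
\cite{HAF}, who combined blocks of prescribed variance, a moment bound for the
blocks and the Stein--Tikhomirov method to get the Kolmogorov rate
$\sigma_n^{-1}\log^3\sigma_n$ for bounded, exponentially $\phi$-mixing arrays,
and of Hafouta and Lepp\"anen \cite{HL}, who used Stein's method to get the rate
$\sigma_n^{-1}$ in the quadratic Wasserstein distance for bounded $\psi$-mixing
sequences. Neither result assumes a growth rate for the variance. Moment bounds
like our Lemma \ref{third} are known for $\phi$-mixing sequences; see Peligrad
\cite{PEL} and \cite[Theorem 6.17]{MPU}. Our proof of that lemma is a variant of
the first passage arguments of Hoffmann-J{\o}rgensen \cite{HJ} and Garsia
\cite{GAR}. The expansion with two nested neighborhoods is the standard one in
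Stein's method \cite{STEIN,BKR}, and truncation and grouping are used in
\cite{JPR} as well. Our contribution is to carry out this scheme directly for
$m$-dependent variables, in a few lines and with absolute constants.

\medskip

Section \ref{prel} fixes notation and states the one result we quote. Section
\ref{proof} contains the whole proof of \eqref{lin} and Theorem \ref{jpr}.
Section \ref{rate} shows that the power of $c$ in \eqref{lin} cannot be
increased. We make no such claim for the power of $U_n(c)$, nor for the
numerical constants.

\section{Preliminaries}\label{prel}

A sequence $(X_i)$ is $m$-dependent if, for each $j$, the families
$(X_i:i\le j)$ and $(X_i:i>j+m)$ are independent. Using this twice, one sees
that for a $1$-dependent sequence and $p\le q$,
\begin{gather}\label{ind}
(X_i:p\le i\le q)\text{ is independent of }(X_i:i\le p-2\text{ or }i\ge q+2).
\end{gather}

We write $\norm{X}_2=E(X^2)^{1/2}$. For integrable $X$ and $Y$,
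$$d_W(X,Y)=\sup_h\,\abs{Eh(X)-Eh(Y)},$$
where $h$ ranges over the $1$-Lipschitz functions on $\mathbb{R}$. In
particular, $d_W(X,Y)\le E\abs{X-Y}\le\norm{X}_2+\norm{Y}_2$, and
$d_W(aX,aY)=a\,d_W(X,Y)$ for $a>0$.

\begin{lem}[Stein; see {\cite[Lemma 2.4]{CGS}}]\label{stein}
For each $1$-Lipschitz function $h$ there is $g\in C^1(\mathbb{R})$ such that
$g'$ is $2$-Lipschitz and $g'(x)-x\,g(x)=h(x)-Eh(Z)$ for all $x$.
\end{lem}

Apply the lemma to $x\mapsto h(\sigma x)/\sigma$, where $\sigma>0$, and put
$f(x)=(\sigma^2/2)\,g(x/\sigma)$. This gives, for any bounded random variable
$S$,
\begin{gather}\label{st}
d_W(S,\sigma Z)\le\frac{2}{\sigma^2}\,
\sup_f\,\Abs{E\bigl[Sf(S)\bigr]-\sigma^2Ef'(S)},
\end{gather}
the supremum being over the functions $f$ with a $1$-Lipschitz derivative.

\section{A linear bound for Wasserstein distance}\label{proof}

We prove the following statement.

\begin{thm}\label{main}
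If \eqref{c1}--\eqref{c2} hold, inequality \eqref{lin} is true for all $n\ge 1$
and $c>0$.
\end{thm}

Theorem \ref{jpr} follows at once. Indeed, $d_W(S_n/\sigma_n,Z)\le 2$ and
$\min(2,1000\,c)\le 2^{2/3}(1000\,c)^{1/3}\le 16\,c^{1/3}$, so that
\begin{gather}\label{cube}
d_W\Bigl(\frac{S_n}{\sigma_n},\,Z\Bigr)\le 16\,c^{1/3}+3\,U_n(c)^{1/2},
\end{gather}
and $U_n(c)\le U_n(c/2)$. For $m_n=1$, \eqref{cube} also contains the sharper
estimate \cite[Theorem 5]{JPR}.

\medskip

Theorem \ref{main} is a consequence of the bounded $1$-dependent case, which
reads as follows.

\begin{thm}\label{bdd}
Let $(X_1,\ldots,X_N)$ be $1$-dependent, with $E(X_i)=0$ and $\abs{X_i}\le 1$
for all $i$. Put $S=\sum_{i=1}^NX_i$ and $\sigma=\norm{S}_2$. Then,
$$d_W(S,\sigma Z)\le 500.$$
\end{thm}

\subsection{From Theorem \ref{bdd} to Theorem \ref{main}}

Drop the index $n$ and assume, by scaling, that $\sigma=1$. Define
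$$X_i''=X_i\,1\{\abs{X_i}>c/m\}-E\bigl[X_i\,1\{\abs{X_i}>c/m\}\bigr],
\qquad X_i'=X_i-X_i'',$$
let $S''$ and $S'$ be the corresponding sums, and put $s=\norm{S'}_2$.

Since $E(X_i)=0$, we have $\abs{X_i'}\le 2c/m$. Add the $X_i'$ in consecutive
groups of $m$, the last group being possibly shorter. The group sums are
centered, $1$-dependent and bounded by $2c$, so Theorem \ref{bdd} gives
$d_W(S',sZ)\le 1000\,c$.

Next, split $S''$ according to the residue of $i$ modulo $m+1$. Each of the
$m+1$ parts is a sum of independent centered variables. By the Cauchy--Schwarz
inequality,
$$\norm{S''}_2^2\le(m+1)\sum_i\norm{X_i''}_2^2\le 2\,U(c).$$
Finally, $\abs{s-1}\le\norm{S''}_2$ by the triangle inequality. Hence,
$$d_W(S,Z)\le\norm{S''}_2+d_W(S',sZ)+\abs{s-1}
\le 1000\,c+2\sqrt{2\,U(c)},$$
which implies \eqref{lin}.\qed

\subsection{Proof of Theorem \ref{bdd}}

One lemma is needed, to control a single block.

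\begin{lem}\label{third}
Let $(X_p,\ldots,X_q)$ be $1$-dependent with $\abs{X_i}\le 1$ for all $i$, and
suppose
\begin{gather}\label{tails}
\norm{X_k+\cdots+X_q}_2\le 2\qquad\text{for }p<k\le q.
\end{gather}
Then, $Y=X_p+\cdots+X_q$ satisfies $\norm{Y}_2\le 3$ and $E\abs{Y}^3\le 272$.
\end{lem}

\begin{proof}
The first claim is the triangle inequality. For the second, let
$T_k=X_p+\cdots+X_k$ and $M=\max_{p\le k\le q}\abs{T_k}$. Fix $t>0$, and let
$F_k$ be the event that $k$ is the first index with $\abs{T_k}>t$. On $F_k$ we
have $t<\abs{T_k}\le t+1$, and therefore
$$\bigl\lvert\,\abs{Y}-t\,\bigr\rvert\le 2+\abs{R_k},\qquad\text{where }
R_k=\sum_{k+2\le i\le q}X_i.$$
Now $R_k$ is independent of $F_k$ and $\norm{R_k}_2\le 2$. Thus
$E\bigl[(\abs{Y}-t)^2\,1_{F_k}\bigr]\le 16\,P(F_k)$, and summing over $k$,
$$E\bigl[(\abs{Y}-t)^2\,1\{M>t\}\bigr]\le 16\,P(M>t).$$
Integrate over $t>0$. With $D=M-\abs{Y}\ge 0$, the result is
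$$\tfrac13\,E\bigl(\abs{Y}^3+D^3\bigr)\le 16\,E\bigl(\abs{Y}+D\bigr).$$
Since $48x-x^3\le 128$ for $x\ge 0$, it follows that
$E\abs{Y}^3\le 48\cdot 3+128=272$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdd}]
As $d_W(S,\sigma Z)\le 2\sigma$, we may assume $\sigma\ge 5$. Set $X_i=0$ for
$i\notin\{1,\ldots,N\}$.

Cut $\{1,\ldots,N\}$ into blocks from right to left. Start with $q=N$. Let
$p\le q$ be the largest index such that $\norm{X_p+\cdots+X_q}_2>2$, or $p=1$ if
there is none, and take $\{p,\ldots,q\}$ as a block. If $p>1$, repeat with $p-1$
in place of $q$. Call the resulting block sums $Y_1,\ldots,Y_J$. Every block
satisfies \eqref{tails}, and $E(Y_j^2)>4$ for $j<J$. Only one pair of adjacent
summands contributes to $E(Y_jY_{j+1})$, so $\abs{E(Y_jY_{j+1})}\le 1$. Hence,
\begin{gather}\label{count}
\sigma^2=\sum_{j\le J}E(Y_j^2)+2\sum_{j<J}E(Y_jY_{j+1})\ge 2\,(J-1).
\end{gather}

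Now let $f$ have a $1$-Lipschitz derivative. Since $S=\sum_jY_j$,
$$E\bigl[Sf(S)\bigr]-\sigma^2Ef'(S)=\sum_{j=1}^J\Delta_j,\qquad\text{where }
\Delta_j=E\bigl[Y_jf(S)\bigr]-E(Y_jS)\,Ef'(S).$$
Fix $j$, write $Y=Y_j=X_p+\cdots+X_q$, and put
$$A=Y+X_{p-1}+X_{q+1},\qquad B=A+X_{p-2}+X_{q+2}.$$
By \eqref{ind}, $S-A$ is independent of $Y$ and $S-B$ is independent of $YA$.
In particular, $E\bigl[Yf(S-A)\bigr]=0$ and $E(YS)=E(YA)$. Therefore,
\begin{align*}
\Delta_j&=E\Bigl[Y\bigl\{f(S)-f(S-A)-A\,f'(S-B)\bigr\}\Bigr]
+E(YA)\,E\bigl[f'(S-B)-f'(S)\bigr].
\end{align*}
The expression in braces equals $A\int_0^1\{f'(S-uA)-f'(S-B)\}\,du$. Moreover,
$\abs{A}\le\abs{Y}+2$, and $\abs{B-uA}\le\abs{Y}+4$ for $0\le u\le 1$. So, by
Lemma \ref{third},
\begin{align*}
\abs{\Delta_j}&\le E\bigl[\abs{Y}(\abs{Y}+2)(\abs{Y}+4)\bigr]
+E\bigl[\abs{Y}(\abs{Y}+2)\bigr]\,E\bigl(\abs{Y}+4\bigr)\\
&\le(272+6\cdot 9+8\cdot 3)+15\cdot 7=455.
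\end{align*}
By \eqref{st}, \eqref{count} and $\sigma\ge 5$, we conclude that
\[
d_W(S,\sigma Z)\le\frac{2J}{\sigma^2}\cdot 455
\le\Bigl(1+\frac{2}{\sigma^2}\Bigr)\,455<500.\qedhere
\]
\end{proof}

\section{Rate of convergence}\label{rate}

Suppose that, besides \eqref{c1}--\eqref{c2}, one has
$\max_i\abs{X_{n,i}}\le\sigma_n\gamma_n$ a.s.\ for some constants $\gamma_n$.
Then $U_n(m_n\gamma_n)=0$, and Theorem \ref{main} gives
\begin{gather}\label{bounded}
d_W\Bigl(\frac{S_n}{\sigma_n},\,Z\Bigr)\le 1000\,m_n\gamma_n,
\end{gather}
whereas Theorem \ref{jpr} gives a bound of order $(m_n\gamma_n)^{1/3}$. The
familiar lattice example shows that the order in \eqref{bounded} is attained.

\begin{ex}
Let $N_n=n$, $m_n=1$, and let the $X_{n,i}$ be independent with
$P(X_{n,i}=\pm 1)=1/2$. For $c_n=n^{-1/2}$ we have $U_n(c_n)=0$. Denote by
$h_n(x)$ the distance from $x$ to the lattice $c_n(n+2\mathbb{Z})$, which carries
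$S_n/\sigma_n$. The function $h_n$ is $1$-Lipschitz, has period $2c_n$, and has
mean $c_n/2$ over a period. Hence,
$$d_W\Bigl(\frac{S_n}{\sigma_n},\,Z\Bigr)\ge Eh_n(Z)\sim\frac{c_n}{2}
\qquad\text{as }n\rightarrow\infty.$$
Thus the term $1000\,c$ in \eqref{lin} cannot be replaced by any function which
is $o(c)$ as $c\rightarrow 0$.
\end{ex}

\begin{rem}
The bounds for Kolmogorov distance and total variation distance in \cite{JPR}
are deduced from Theorem \ref{jpr} through increasing functions of
$d_W(S_n/\sigma_n,Z)$. They therefore remain valid with the right-hand side of
\eqref{lin} in place of that of Theorem \ref{jpr}.
\end{rem}

\end{document}
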